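# The Soliton Spectrum of 4+1 Dimensional YMCS Theory

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine all the solitons of 4+1 dimensional $SU(3)$ Yang-Mills-Chern-Simons (YMCS) theory that saturate the topological energy bound. No symmetry, ansatz or restriction on the winding number $\nu$ is assumed. The neutral $SO(3)\subset SU(3)$ soliton of Aulakh and Soni, with $\nu=\pm4$, is the only one. It is also the only static soliton that is energetically stable at all sizes. For $SU(N)$ we prove that saturation requires $|\nu|\ge N/2$, identify the unique lightest such soliton for every even $N$, and classify those associated with an arbitrary embedding of $SU(2)$. The $SU(3)$ result follows from an analysis of the poles of the gauge field in complexified space.

## 1. Introduction

Aulakh and Soni [1] described two classes of topological solitons in 4+1 dimensional $SU(N)$ YMCS theory. They are built on the spin 1/2 (Type I) and spin 1 (Type II) embeddings of the one-instanton field, and all are electrically charged except Type II for $N=3$. As the same authors pointed out in Ref.[2], Deser's theorem [3] applies to YMCS theory: a regular static solution of finite energy in flat space has no electric field. Thus the only true static solution among these configurations is the neutral $SU(3)$ soliton of winding number 4.

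This leaves open which solitons the theory does possess. Without the Chern-Simons (CS) term there is a $4N|\nu|$ parameter family of instantons in each topological sector, all saturating the energy bound. We call those that remain solutions in its presence *BPS solitons*. They must obey $N^2-1$ extra nonlinear conditions at every point. Counting conditions does not settle the matter, since the number of parameters grows without bound and, as we shall see, for even $N$ there are solutions of arbitrarily large winding number.

To state our results let $J_a$ be the spin $j$ matrices, let $n=2j+1\ge2$ divide $N$, and put

$$A_\mu=i\,\bar\eta_{a\mu\nu}\,\partial_\nu\ln\Pi\;\,J_a\otimes 1_{N/n},\qquad \Pi=1+\frac{\rho^2}{(x-x_0)^2},\qquad \nu=\frac{N(n^2-1)}{6}.\tag{1}$$

Here $\bar\eta$ is the 't Hooft symbol. The soliton of Ref.[1] is the case $n=N=3$. Throughout, $N\ge3$, and uniqueness is meant up to gauge transformations and the spatial reflection that reverses $\nu$. Our main result is the complete solution for $SU(3)$.

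**(A)** *Every $SU(3)$ BPS soliton is of the form (1) with $n=3$. Thus the energy bound is attained only for $\nu=0,\pm4$, and there are no BPS multi-solitons.*

For general $N$ we prove two further statements.

**(B)** *Every $SU(N)$ BPS soliton has $|\nu|\ge N/2$. Equality holds precisely for (1) with $n=2$.*

**(C)** *The BPS solitons with values in an $su(2)$ subalgebra of $su(N)$ are the fields (1) and, for even $N$, the direct sums of $N/2$ copies of any one $SU(2)$ instanton.*

Section 2 reduces the field equations to a neutrality condition. In Section 3 we continue that condition to complex space and expand it about a pole of the field. Section 4 shows that, for any odd prime $N$, a simple pole forces the form (1). In Section 5 we exclude higher poles for $N=3$, which proves (A), and consider stability. Section 6 contains the proofs of (B) and (C). Related work and the remaining open cases are discussed in Section 7.

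## 2. Field Equations and Neutrality

We use the conventions of Ref.[1], with $A_M=A^A_M\lambda^A/2i$, $M=0,\dots,4$ and $\mu=1,\dots,4$. The field equations, with CS coefficient $N_f\neq0$, are

$$D_MF^A_{MN}=-\frac{N_fg_5^2}{128\pi^2}\,\epsilon_{NMLPQ}\,{\rm tr}(\lambda^AF_{ML}F_{PQ}).\tag{2}$$

The energy is that of Yang-Mills (YM) theory:

$${\cal E}=\frac1{g_5^2}\int d^4x\Big(\tfrac14(F^A_{\mu\nu})^2+\tfrac12(F^A_{\mu0})^2\Big)\ \ge\ \frac{8\pi^2|\nu|}{g_5^2}.\tag{3}$$

Equality means $F_{\mu0}=0$ and $F_{\mu\nu}=\pm\tilde F_{\mu\nu}$. When $F_{\mu0}=0$ we may take $A_0=\partial_0=0$. The space components of (2) are then the four dimensional YM equations. The time component says that ${\rm tr}(\lambda^AF_{\mu\nu}\tilde F_{\mu\nu})=0$ for all $A$, that is,

$$F_{\mu\nu}\tilde F_{\mu\nu}=c(x)\,1_N\tag{4}$$

for some function $c$. A BPS soliton is therefore a smooth (anti-)self-dual field on $R^4$, of finite nonzero action, that satisfies the neutrality condition (4). This condition is invariant under conformal maps and reflections. The fields (1) satisfy it because for them $F^a_{\mu\nu}\tilde F^b_{\mu\nu}\propto\delta^{ab}$ and $J_aJ_a=j(j+1)$.

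## 3. Complex Singularities of the Soliton Field

We first recall the twistor description of an instanton [4,5,6]. The field extends to $S^4$, whose complexification is the quadric of lines $L_x$ in complex projective space $P^3$. With a suitable orientation, the instanton corresponds to an algebraic bundle $E$ on $P^3$, of rank $N$ and trivial determinant, with the following properties.

* $E$ is trivial on $L_x$ except when $x$ lies on a nonempty hypersurface without real points. These exceptional lines are the *jumping lines*.
* Off this hypersurface, the analytically continued gauge field acts on the space of sections of $E|_{L_x}$. The lines through a point $Z\in P^3$ form a null plane, or $\alpha$-plane. A section is covariantly constant on this plane when its value at $Z$ is constant.
* Instantons with isomorphic bundles are gauge equivalent.

In affine coordinates $(\zeta,\omega_1,\omega_2)$ on $P^3$ a line is $\omega_a=y_a+\zeta z_a$. Thus $x=(y,z)$, and the metric is proportional to $dy_1dz_2-dy_2dz_1$. Use $(\zeta,\omega,z)$ as coordinates on the space of pairs $Z\in L_x$. Then $\partial_a=\partial/\partial z_a$ differentiates along the $\alpha$-plane, and

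$$X=\partial_\zeta+z_a\partial_{\omega_a}$$

differentiates along the line. In a local unimodular frame of $E$, the sections over a non-jumping line are the solutions of $(X+K)\psi=0$. This defines a traceless matrix $K(\zeta,\omega,z)$, rational in $z$, with poles only at jumping lines. We write $K_a=\partial_aK$ and $K_{ab}=\partial_a\partial_bK$.

In this frame the covariant derivatives along $\partial_a$ and $X$ are $\partial_a$ and $X+K$. Since $X$ does not move $x$, the field strength has no component along $X$. From $[\partial_a,X]=\partial_{\omega_a}$ it follows that the covariant derivative along $\partial_{\omega_a}$ is $\partial_{\omega_a}+K_a$, and that this commutes with $X+K$. The latter statement reads

$$[K,K_a]=2\,\partial_{\omega_a}K-\partial_a(XK).\tag{5}$$

Moreover $F(\partial_1,\partial_2)=0$ and $F(\partial_a,\partial_{\omega_b})=K_{ab}$. The analytic continuation of (4) is therefore

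$$W\equiv\{K_{11},K_{22}\}-2K_{12}^2\ \propto\ 1_N .\tag{6}$$

Now fix one irreducible component $\Sigma$ of the hypersurface of jumping lines.

*The normal to $\Sigma$ is generically non-null.* Write the affine part of the complexified sphere as $\xi\cdot\xi=1$, $\xi\in C^5$. If $\Sigma$ is the complementary hyperplane section, it is the complex sphere $x^2=-1$ and the claim is clear. Otherwise let $\xi$ minimize $|\xi|^2$ on $\Sigma$. It is not real, so $|\xi|>1$. The tangent cone of $\Sigma$ at $\xi$ is a complex cone on which ${\rm Re}\,\bar\xi\cdot\delta\xi\ge0$, so it lies in the hyperplane $\bar\xi\cdot\delta\xi=0$. The normal to this hyperplane within the sphere is $\bar\xi-|\xi|^2\xi$, whose square is $1-|\xi|^4\ne0$.

Near $\xi$, therefore, $\Sigma$ is a branched cover of a non-null hyperplane, with sheets of height $o(\epsilon)$ at distance $\epsilon$. Approach $\xi$ in a direction not tangent to the branch locus. The sheets are holomorphic on balls of radius proportional to $\epsilon$, so by Cauchy's estimate their slopes tend to zero. Thus $\Sigma$ has smooth points with non-null normal, and by irreducibility these are generic.

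Let $\phi(y,z)=0$ be a reduced local equation of $\Sigma$ at a generic point, and let $L$ be the corresponding line. Put

$$T=(\partial_2\phi)\,\partial_1-(\partial_1\phi)\,\partial_2,\qquad \Lambda=\phi_{y_1}\phi_{z_2}-\phi_{y_2}\phi_{z_1}\neq0,\tag{7}$$

where $\partial_a\phi=\phi_{z_a}-\zeta\phi_{y_a}$. Because $\Lambda\ne0$, every $\alpha$-plane through the point cuts $\Sigma$ transversally, in a curve with tangent $T$. As $Z$ runs over $L$ these tangents form the kernel of a surjection ${\cal O}(-1)^2\to{\cal O}$, which is ${\cal O}(-2)$. Hence, for a family of subbundles ${\cal F}\subset E|_{L_x}$ with $x\in\Sigma$, differentiation along the curves gives a bundle map

$${\cal F}\longrightarrow(E/{\cal F})\otimes{\cal O}(2)\qquad\text{on }L.\tag{8}$$

The matrix $K$ has a pole along $\Sigma$ of some order $m\ge1$. Otherwise $E|_L$ would carry a holomorphic connection and be trivial. Since $K\,d\zeta$ transforms as a connection, its leading coefficient is a section of ${\rm End}\,E|_L\otimes{\cal O}(-2)$. The traces of its powers are sections of negative line bundles, so it is nilpotent. Contracting (5) with $T$ and using $X\phi=T\phi=0$ we get

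$$[K,TK]=-2m\Lambda\,K/\phi+O(\phi^{-m}).\tag{9}$$

On a generic $\alpha$-plane write the polar curve locally as $z_2=\gamma(z_1)$. Set $t=z_1$ and $s=z_2-\gamma(z_1)$, and expand

$$K=k(t)\,s^{-m}+l(t)\,s^{1-m}+\dots,\qquad k\ne0 .\tag{10}$$

A prime will denote $d/dt$. Since $T$ is a nonvanishing multiple of $\partial_t$ plus $O(s)\partial_s$, eqns. (5) and (9) give

$$[K,K_s]=O(s^{-m-1}),\qquad [K,K_t]=\kappa(t)\,k\,s^{-m-1}+O(s^{-m}),\qquad\kappa\ne0.\tag{11}$$

In these coordinates $W=\{K_{tt},K_{ss}\}-2K_{st}^2-\gamma''\{K_s,K_{ss}\}$, so that

$$W=\frac{2m^2(m+1)\gamma''k^2}{s^{2m+3}}+\frac{m(m+1)\{k,k''\}-2m^2k'^2+m(m-1)(2m+1)\gamma''\{k,l\}}{s^{2m+2}}+\dots\tag{12}$$

By (6), both numerators are multiples of the identity.

## 4. Simple Poles and the Maximal Embedding

In this section $N$ is any odd prime. We show that *a BPS soliton with $m=1$ on even one component $\Sigma$ is of the form (1) with $n=N$.*

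For $m=1$, eqn. (11) gives $[k,k']=\kappa k$. Suppose first that $k^2=0$. Then $\{k,k'\}=0$ and $\{k,k''\}=-2k'^2$, so (12) makes $k'^2$ a scalar. Since $kk'=\kappa k/2$, this scalar is $\kappa^2/4$. The traceless matrix $k'$ then has only the eigenvalues $\pm\kappa/2$, which is impossible for odd $N$.

Hence $k^2\neq0$. Being nilpotent it is not a scalar, and (12) forces $\gamma''=0$. So $\Sigma$ contains the null line in each of its null tangent directions. Its second fundamental form vanishes on null vectors and is thus proportional to the induced metric. The unit normal obeys $d\hat n=h\,dx$ on $\Sigma$, whence $dh\wedge dx=0$ and both $h$ and $\hat n-hx$ are constant. Therefore $\Sigma$ is a complex sphere or a non-null hyperplane. In either case it is a smooth hyperplane section of the quadric.

We may now take $\phi$ to be a multiple of $y_1z_2-y_2z_1$ plus an affine function. Then $\Lambda$ is constant on $\Sigma$, and $\phi$ is affine on each $\alpha$-plane. Choose $s=\phi$ and an affine coordinate $t$ with $\partial_t=-T/\Lambda$. The residue $k(t)$ is rational in $t$, and (9) and (12) become

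$$[k,k']=2k,\qquad \{k,k''\}-k'^2\propto1_N .\tag{13}$$

To solve these equations put $H=-k'$, so that $[H,k]=2k$. For generic $t$ the conjugacy class of $k$ is constant, so $H$ lies in the image of ${\rm ad}\,k$. By Morozov's lemma [7] there is a unique $f$ with $[k,f]=H$ and $[H,f]=-2f$. Being the unique solution of linear equations, it is rational in $t$. Differentiating $[H,k]=2k$ gives $[k,H']=2H$. Hence $H'=2f+\Theta$, where $\Theta$ commutes with $k$, and

$$k'^2-\{k,k''\}=\big(H^2+2\{k,f\}\big)+2k\Theta .\tag{14}$$

The bracket is the $sl(2)$ Casimir operator, equal to $n^2-1$ on an irreducible summand of dimension $n$. It has weight zero under ${\rm ad}\,H$, whereas $k\Theta$ contains only positive weights. So (13) requires that all summands have the same dimension and that $k\Theta=0$. As $N$ is prime and $k\ne0$, the representation is irreducible.

Let $u(t)$ span $\ker k$, and let $g$ be the matrix with columns $u,fu,\dots,f^{N-1}u$. Normalize $u$ by $\det g=1$, so that $u$ is a rational vector times the $N$th root of a rational function. The matrices $g^{-1}kg$ and $g^{-1}Hg$ are constant. With $\Gamma=g'g^{-1}$ we therefore have $[\Gamma,k]=k'=[f,k]$ and $[\Gamma,H]=H'$. Only polynomials in $k$ commute with $k$, and $\Gamma$ is traceless, so

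$$\Gamma=f+\sum_{p=1}^{N-1}b_pk^p,\qquad \Theta=-2\sum_{p=1}^{N-1}p\,b_pk^p .$$

The condition $k\Theta=0$ removes every $b_p$ but the last. Then $g'=\Gamma g$ says that the columns of $g$ are $u,u',\dots,u^{(N-1)}$, and that

$$u^{(N)}=r(t)\,u\tag{15}$$

with $r$ rational.

A priori (15) could be singular where other components of the jumping locus cross $\Sigma$. We now show that it is not. At any finite $t_0$, the span of the components of $u$ has a basis with leading powers $(t-t_0)^{e_i}$, where $e_1<\dots<e_N$ differ by integers. By (15), the $e_i$ are the roots of

$$e(e-1)\cdots(e-N+1)=\lim_{t\to t_0}(t-t_0)^Nr(t).$$

Since $N\ge3$, their sum and their sum of squares are those of $0,1,\dots,N-1$. Consequently

$$\sum_{i<j}(e_j-e_i)^2=\sum_{i<j}(j-i)^2 .\tag{16}$$

But $e_j-e_i\ge j-i$, so $e_i=i-1$. Thus $u$ is regular and nonzero at every finite point. It follows that $u$ and $r$ are polynomials, and comparing degrees in (15) gives $r=0$. The components of $u$ are a basis of the polynomials of degree less than $N$. In particular the vectors $u(t)$ span $E_Z$, and $\ker k$ has degree $1-N$ on the polar line in the $\alpha$-plane.

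We also need the degree of $\ker k$ on a generic jumping line $L$. Let $d_p$ be the degree there of $\ker k^p/\ker k^{p-1}$. Multiplication by $k$ gives $d_{p+1}\le d_p-2$. The map (8) carries each quotient nontrivially into the next, because $u^{(p)}=f^pu$, and so $d_p\le d_{p+1}+2$. As $\sum d_p=0$, we find $d_1=N-1$.

These two degrees determine $E$. A smooth hyperplane section $\Sigma$ consists of the lines isotropic for a symplectic form on $C^4$. Let ${\cal N}$ be the associated null correlation bundle [8]. It has fibre $Z^\perp/Z$, rank 2 and trivial determinant, and its jumping lines are those of $\Sigma$. The space of pairs $Z\in L_x$ with $x\in\Sigma$ is the projective bundle $P({\cal N})$. Its tautological line bundle ${\cal T}$ has degree $-1$ on the fibres over $P^3$ and degree $+1$ on the lines $L_x$. Line bundles on $P({\cal N})$ are generated by ${\cal T}$ and ${\cal O}_{P^3}(1)$, so they are classified by their degrees on these two families of curves.

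The kernel of $k$ extends to a saturated invertible subsheaf of the pullback of $E$. It is a subbundle outside codimension two, and generic curves of both families avoid the exceptional set. It is therefore ${\cal T}^{N-1}$. Pushing its inclusion down to $P^3$ gives a homomorphism

$${\rm Sym}^{N-1}{\cal N}\longrightarrow E .\tag{17}$$

This is invertible at a generic point, because the $u(t)$ span $E_Z$. Both bundles have trivial determinant, so the determinant of (17) is a nonzero constant, and (17) is an isomorphism.

In particular $\Sigma$ is the whole jumping locus. It is then invariant under complex conjugation and has no real points, so its equation is $(x-x_0)^2+\rho^2=0$ with $x_0$ real and $\rho>0$. The corresponding ${\cal N}$ is the bundle of the $SU(2)$ one-instanton of centre $x_0$ and size $\rho$ [5]. By (17), our soliton is its spin $(N-1)/2$ embedding, as claimed.

## 5. Higher Poles and Uniqueness of the SU(3) Soliton

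To complete the proof of (A) we show that $m\ge2$ is impossible for $N=3$.

We first find the splitting of $E$ on a generic line of $\Sigma$, by a local version of the Grauert-Mülich argument [8]. Write $E|_L=\bigoplus{\cal O}(d_i)$ with $d_1\ge d_2\ge d_3$. The $d_i$ sum to zero and do not all vanish. Whenever $d_p>d_{p+1}$, the first $p$ summands form a canonical subbundle ${\cal F}_p$ of positive degree. It varies holomorphically over a dense open part of $\Sigma$.

*The map (8) cannot vanish identically for ${\cal F}_p$.* The projection $(x,Z)\mapsto Z$, with $x\in\Sigma$, is a submersion along $L$ by the transversality noted after (7). It has connected fibres on a suitable neighbourhood of $L$. If (8) vanished, ${\cal F}_p$ would be constant on these fibres and would descend to a subbundle of $E$ near $L$ in $P^3$. On a nearby non-jumping line it would be a subbundle of positive degree in a trivial bundle, which is impossible.

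If $d_p-d_{p+1}>2$, the map (8) vanishes for reasons of degree. The only possible splittings are therefore

$$(d_1,d_2,d_3)=(1,0,-1)\quad\text{or}\quad(2,0,-2).\tag{18}$$

In both cases we have a flag ${\cal F}_1\subset{\cal F}_2$, and on a generic $\alpha$-plane *neither ${\cal F}_1$ nor ${\cal F}_2$ is independent of $t$*. The coefficient $k$, being a section of ${\rm End}\,E\otimes{\cal O}(-2)$, is strictly upper triangular with respect to this flag.

Now suppose $m\ge2$. The terms of order $s^{-2m}$ in (11) give

$$[k,k']=0,\qquad[k,l]=0 .\tag{19}$$

The term of order $s^{1-2m}$ in $[K,K_t]$ shows that $[k,l']+[l,k']$ is a multiple of $k$, possibly zero. Differentiating $[k,l]=0$ gives $[k,l']=[l,k']$. Hence

$$[l,k']\propto k .\tag{20}$$

If $k$ has rank two, (19) makes the traceless matrix $k'$ a combination of $k$ and $k^2$. For $u$ spanning $\ker k={\cal F}_1$ we then have $ku'=-k'u=0$. So ${\cal F}_1$ is independent of $t$, a contradiction.

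Hence $k=uv$, where $u$ is a column, $v$ is a row and $vu=0$. Since $[k,k']=2(vu')k$, eqn. (19) gives

$$vu=vu'=v'u=0 .\tag{21}$$

We claim that $u$ spans ${\cal F}_1$ and that $\ker v={\cal F}_2$. For the first splitting in (18) only the entry $k_{13}$ can be nonzero, so this is immediate. For the second, rank one means $k_{12}k_{23}=0$, so at least one of the two assertions holds. Each implies the other. Indeed, the gap $d_1-d_3=4$ forces the derivative of ${\cal F}_1$ to lie in ${\cal F}_2$. If $u$ spans ${\cal F}_1$, then $u$ and $u'$ span ${\cal F}_2$, and (21) gives $\ker v={\cal F}_2$. If $\ker v={\cal F}_2$, then $v$ and $v'$ span the annihilator of ${\cal F}_1$, and (21) gives $u\in{\cal F}_1$. This proves the claim. For either splitting, then, $u$ and $u'$ span ${\cal F}_2$ at generic $t$.

From $[k,l]=0$ we get $lu=\beta u$ and $vl=\beta v$, with the same $\beta$. Then (20) reads

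$$(l-\beta)u'\,v-u\,v'(l-\beta)\ \propto\ uv ,$$

so $(l-\beta)u'$ is a multiple of $u$. Thus $l$ preserves the flag and acts as $\beta$ on all three quotients. Since ${\rm tr}\,l=0$ we have $\beta=0$, and so $\{k,l\}=0$.

It remains to use neutrality. As $k^2=0$, we have $\{k,k''\}=-2k'^2$. By (21), the second numerator in (12) reduces to

$$-2m(2m+1)\,k'^2=-2m(2m+1)\,(v'u')\,k .\tag{22}$$

This is a scalar only if $v'u'=0$. But then $v'$ annihilates both $u$ and $u'$, so it is proportional to $v$ and ${\cal F}_2$ is independent of $t$. This contradiction shows that $m=1$, and Section 4 now gives (A).

The assumption of self-duality can be replaced by one of stability. A static solution has $F_{\mu0}=0$ [2,3], so it is a YM field obeying (4), and all its dilates are also solutions. Call it energetically stable if no smooth, compactly supported variation $\epsilon a_\mu$, accompanied by an electric field satisfying Gauss' law, lowers the energy at order $\epsilon^2$.

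Such a variation produces a charge density $q=O(\epsilon)$. By the Sobolev and Kato inequalities, Gauss' law has a solution whose electric energy is at most a constant times $\|q\|^2_{L^{4/3}}$. Under a dilation by $\rho$ this bound scales as $\rho^{-2}$, while the magnetic energy is unchanged. So stability at all sizes implies that the second variation of the YM action is non-negative. This remains true on $S^4$, since a point has zero capacity in four dimensions. Bourguignon and Lawson [9] proved that an $SU(3)$ YM field on $S^4$ with this property is (anti-)self-dual. By (A), *the $\nu=\pm4$ soliton is the only nontrivial static $SU(3)$ solution of finite energy that is energetically stable at all sizes.*

## 6. Solitons of the SU(N) Theory

To prove (B) we take $\nu>0$ and use the ADHM construction [6], which yields every instanton. The data are an $N\times2\nu$ matrix $w$ and four Hermitian $\nu\times\nu$ matrices $a_\mu$. With $e_\mu$ the unit quaternions, set

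$$Y=e_\mu\otimes(x_\mu-a_\mu),\qquad\Delta=\begin{pmatrix}w\\ Y\end{pmatrix},\qquad R=w^\dagger w+Y^\dagger Y .$$

Here $R$ is required to be positive definite and to commute with the Pauli matrices $\tau_i\otimes1$. The potential is $V^\dagger dV$, where the columns of $V$ are an orthonormal basis of $\ker\Delta^\dagger$. Let $\Psi$ be $R^{-1/2}$ times the lower $2\nu\times N$ block of $V$. The three independent components of $F$ are a common constant times $B_i=\Psi^\dagger\tau_i\Psi$. Put

$$M=\Psi\Psi^\dagger=R^{-1/2}(1-YR^{-1}Y^\dagger)R^{-1/2}.\tag{23}$$

Then (4) becomes

$$B_iB_i=\Psi^\dagger\,\tau_iM\tau_i\,\Psi=b(x)\,1_N ,\tag{24}$$

with $b>0$ on the dense set where $F\ne0$. The rank of $\Psi$ is at most $2\nu$, so $N\le2\nu$.

Suppose $N=2\nu$. Where $b>0$ the matrix $\Psi$ is invertible, $M$ is positive definite, and $\tau_iM\tau_i=bM^{-1}$. Write $M=1\otimes M_0+\tau_i\otimes M_i$. Then $\tau_iM\tau_i=3M_0-\tau_iM_i$, and so $4M_0=M+bM^{-1}$. Thus $M_0$ is positive and commutes with $M$, hence with each $M_i$. The $\tau$ dependent part of

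$$(3M_0-\tau_iM_i)(M_0+\tau_jM_j)=b$$

is $2M_0M_i=i\epsilon_{ijk}M_jM_k$. This says that $S_i=-M_i/2M_0$ are angular momentum matrices, and

$$M=M_0\,(1-2\,\tau_iS_i).\tag{25}$$

On a summand of spin $j$ the operator $\tau_iS_i$ has the eigenvalue $j$, so positivity requires $1-2j>0$. Therefore $S_i=0$ and $M=\sqrt{b/3}$ is a scalar. By continuity it is a scalar everywhere.

For large $x$ the matrix $Y$ is invertible, and (23) can be written

$$(Y^\dagger)^{-1}\,w^\dagger w\,R^{-1}Y^\dagger=\sqrt{b/3}\;R .\tag{26}$$

Letting $x\to\infty$ along a ray shows that $w^\dagger w$ is a scalar $\rho^2>0$. Then (26) says that $(\rho^2+YY^\dagger)(\rho^2+Y^\dagger Y)$ is a scalar. Its term cubic in $x$ is $-4x^2x_\mu a_\mu$, so each $a_\mu$ is a scalar too. These are the data of $\nu$ identical copies of the one-instanton, which is (1) with $n=2$. This proves (B).

For (C), let $F_{\mu\nu}=-iF^a_{\mu\nu}S_a$, where $F^a_{\mu\nu}$ is any nontrivial $SU(2)$ instanton and the $S_a$ now generate any $N$ dimensional representation. Condition (4) requires

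$$P_{ab}S_aS_b\propto1_N,\qquad P_{ab}=F^a_{\mu\nu}F^b_{\mu\nu}.\tag{27}$$

The normalized trace of the left side on a summand of spin $j$ is $j(j+1)\,{\rm tr}P/3$. So all summands have the same spin. For $j=1/2$, eqn. (27) holds identically, and any $SU(2)$ instanton is allowed.

For $j\ge1$ the five traceless symmetric products of two $S_a$ are linearly independent traceless matrices. Eqn. (27) is then equivalent to $P_{ab}\propto\delta_{ab}$, whatever the value of $j$. In that case the spin 1 embedding of the same instanton is an $SU(3)$ BPS soliton, which has $|\nu|=4$ by (A). The $SU(2)$ instanton thus has unit winding number, and the field is (1). This proves (C).

## 7. Discussion

Refs.[1,2] supplied one neutral $SU(3)$ soliton and excluded charged ones in flat space. Charged solutions do exist when the Coulomb repulsion is balanced by gravity [2] or by the scalar field of the supersymmetric theory [10]. Collie and Tong [10] also discuss the growth in size that occurs when this scalar is absent. We know of no earlier classification of the instantons that escape the repulsion altogether. For $SU(3)$, result (A) shows that only a 13 parameter subfamily of the 48 parameter family with $\nu=4$ survives, together with its mirror image. Its parameters are position, size and global gauge orientation.

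The use of higher spin embeddings to produce YM instantons goes back to Wilczek [11]. For $SO(3)$ valued fields, (4) is the condition $P_{ab}\propto\delta_{ab}$, which defines the "perfect" connections associated with half conformally flat Einstein metrics [12]. Result (A) requires no such reduction of the gauge group. On a complex surface, (4) has the form of Pingali's vector bundle Monge-Ampère equation [13], with the volume form left free.

Several of our tools are also borrowed. The matrix $K$ is a form of the $K$-matrix potential of self-dual YM theory [14]. Singularities on non-null complex hypersurfaces were studied by Ward [15], and the $sl(2)$ residues of Section 4 are the analogue of the poles of Nahm's equations [16]. What is new is that neutrality determines the whole field from one simple pole and, for $SU(3)$, forbids all higher poles.

For $N\ge4$ our classification is incomplete. The exclusion of higher poles used $N=3$, so for larger primes the uniqueness statement of Section 4 is conditional on the existence of a simple pole. We conjecture that the least winding number of an $SU(N)$ BPS soliton is $N(p^2-1)/6$, where $p$ is the smallest prime factor of $N$. This value is attained by (1), and (A) and (B) prove the conjecture for $N=3$ and for all even $N$.

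We have also not classified static solutions above the bound (3). These exist for $SU(4)$: the tensor product of an $SU(2)$ instanton and an $SU(2)$ anti-instanton solves the YM equations and obeys (4), because the cross terms in $F\tilde F$ vanish. For $SU(3)$, any such solution must be energetically unstable at large size.

## References

1) C.S. Aulakh and V. Soni, Int. J. Mod. Phys. A8 (1993) 1653, hep-th/9206104.

2) C.S. Aulakh and V. Soni, *Topological Electropoles in 4+1 Dimensional EYMCS Theory*, hep-th/9403085.

3) S. Deser, Phys. Lett. B64 (1976) 463.

4) K. Uhlenbeck, Commun. Math. Phys. 83 (1982) 11.

5) M.F. Atiyah and R.S. Ward, Commun. Math. Phys. 55 (1977) 117; M.F. Atiyah, N.J. Hitchin and I.M. Singer, Proc. R. Soc. London A362 (1978) 425; M.F. Atiyah, *Geometry of Yang-Mills Fields*, Pisa, 1979.

6) M.F. Atiyah, V.G. Drinfeld, N.J. Hitchin and Yu.I. Manin, Phys. Lett. A65 (1978) 185; N. Dorey, T.J. Hollowood, V.V. Khoze and M.P. Mattis, Phys. Rept. 371 (2002) 231.

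7) N. Bourbaki, *Lie Groups and Lie Algebras*, Chapter VIII, §11.

8) H. Grauert and G. Mülich, Manuscripta Math. 16 (1975) 75; C. Okonek, M. Schneider and H. Spindler, *Vector Bundles on Complex Projective Spaces*, Birkhäuser, 1980.

9) J.-P. Bourguignon and H.B. Lawson, Commun. Math. Phys. 79 (1981) 189.

10) S. Kim, K.-M. Lee and S. Lee, arXiv:0804.1207; B. Collie and D. Tong, arXiv:0804.1772.

11) F. Wilczek, Phys. Lett. B65 (1976) 160.

12) J. Fine, *A gauge theoretic approach to the anti-self-dual Einstein equations*, arXiv:1111.5005.

13) V.P. Pingali, *A vector bundle version of the Monge-Ampère equation*, arXiv:1804.03934.

14) L.J. Mason and N.M.J. Woodhouse, *Integrability, Self-Duality, and Twistor Theory*, Oxford, 1996.

15) R.S. Ward, Phys. Lett. A102 (1984) 279.

16) N.J. Hitchin, Commun. Math. Phys. 89 (1983) 145.
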